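\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\title{Rigidity of Factors of Compact Symmetric Spaces by the First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clarke's theorem that a minimal immersion close to a rank-one factor of a compact-type symmetric space is itself a factor. The proof uses one variation of volume, applies in every rank, and needs closeness only in the $C^0$ sense.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a minimal submanifold is to decide whether there are others near it. For great spheres, Simons \cite{Simons} and Chern, do Carmo and Kobayashi \cite{CCK} obtained isolation theorems from an elliptic equation for the second fundamental form. Lawson \cite{Lawson} carried results of this kind to projective spaces by means of the Hopf fibrations.

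Clarke \cite{Clarke} studied the problem for a factor $X_1$ of a compact-type symmetric space $X_1\times X_2$. He showed that if $X_1$ has rank one and is not the Cayley plane, then every minimal immersion sufficiently $C^3$-close to the standard embedding of $X_1$ is again a factor. His proof estimates the six curvature terms in Simons' equation when $X_1$ is a sphere, isolates the factor among totally geodesic submanifolds, and then lifts the complex and quaternionic cases to the spherical one. Savas-Halilaj and Smoczyk \cite{SS} later used a maximum principle for tensors to show that strictly length decreasing minimal maps are constant, under a comparison between the curvatures of the two factors.

Here we replace these arguments by one observation. In a small coordinate ball of $X_2$, contracting towards the centre shortens every non-zero tangent vector to first order. It therefore decreases the volume of a closed submanifold lying over that ball, unless the submanifold is everywhere tangent to the first factor. This gives the following.

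\begin{thm}\label{T:main}
Let $X=X_1\times X_2$ be a symmetric space of compact type and let $o\in X_2$. There is an open neighbourhood $U$ of $o$, depending only on $X_2$, such that every minimal immersion $f:X_1\to X$ with image in $X_1\times U$ is a diffeomorphism onto a factor $X_1\times\{x\}$.
\end{thm}

The immersions with image in $X_1\times U$ form a $C^0$-open neighbourhood of the standard embedding, and hence a $C^3$-open one. So this contains the main theorem of \cite{Clarke}, and it allows the Cayley plane and factors of higher rank. The whole proof is in Section \ref{S:isol}. In Sections \ref{S:slope} and \ref{S:radius} we also recover Clarke's quantitative theorems, with an explicit constant and without their pinching hypotheses.

The idea has classical antecedents. Dilation is the usual way to see that Euclidean space has no closed minimal submanifolds. Riemannian versions, using expanding vector fields or the squared distance function, appear in work of Salavessa \cite{Sal}, who also considers products, of Rubio and Salamanca \cite{RS}, and of Tsai and Wang \cite{TW}. The closest result is Gordon's theorem \cite{Gordon} that a harmonic map from a closed manifold into a domain carrying a strictly convex function is constant. Together with the facts that a minimal immersion is harmonic and that the components of a harmonic map into a product are harmonic \cite{ES}, it also implies Theorem \ref{T:slice} below. We therefore do not claim that statement as new, although we know of no earlier application of it to Clarke's theorem. Our proof dispenses with the harmonic map equation, the convex function and the maximum principle. It differentiates the induced metric once, in an arbitrary chart.

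\section{Preliminaries}

Throughout, $(X_1,g)$ and $(X_2,h)$ are connected Riemannian manifolds and $X_1\times X_2$ has the product metric. The manifold $M$ is closed and connected, of dimension $p\geq1$. Immersions are of class at least $C^2$, and we write an immersion of $M$ into the product as $f=(f_1,f_2)$.

We need one fact about minimal immersions, namely that they are critical points of volume (see \cite{Simons}). Precisely, let $f^t$ be a variation of a minimal immersion $f=f^1$, let $\gamma_t$ be the metric induced on $M$ by $f^t$, and put $\dot\gamma=\partial_t\gamma_t|_{t=1}$. Then
\begin{equation}\label{E:first}
0=\frac{d}{dt}\Big|_{t=1}\vol(M,\gamma_t)=\frac12\int_M\sum_{i=1}^p\dot\gamma(e_i,e_i),
\end{equation}
where the measure and the orthonormal basis $e_1,\dots,e_p$ at each point are those of $\gamma_1$. No orientation is required.

A symmetric space of compact type is closed and has positive Ricci curvature. By Myers' theorem its universal cover is compact and its fundamental group is finite. In Section \ref{S:radius} we also use that its curvature tensor is parallel and its sectional curvature is non-negative \cite{KN}.

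\section{Isolation of Factors in Products}\label{S:isol}

The first result holds for arbitrary $X_1$ and $X_2$, and for $M$ of any dimension.

\begin{thm}\label{T:slice}
Every point $o\in X_2$ has an open neighbourhood $U$, depending only on $X_2$, such that $f_2$ is constant for every minimal immersion $f:M\to X_1\times U$.
\end{thm}

\begin{proof}
Take any coordinates $y$ centred at $o$ and write $h=h_{ab}(y)\,dy^ady^b$, summing over repeated indices. Set
\begin{equation}\label{E:Q}
Q_{ab}(y)=\frac{d}{dt}\Big|_{t=1}t^2h_{ab}(ty)=2h_{ab}(y)+y^c\,\partial_ch_{ab}(y).
\end{equation}
Since $Q(0)=2h(0)$, there is an open coordinate ball $U$ about $o$ on which $Q$ is positive definite.

Let $u:M\to\mathbb{R}^{\dim X_2}$ be the coordinate expression of $f_2$. As $M$ is compact, $f^t=(f_1,tu)$ is an immersion into $X_1\times U$ for $t$ near $1$. Its induced metric satisfies
\[
\gamma_t=f_1^*g+t^2h_{ab}(tu)\,du^adu^b,\qquad \dot\gamma=Q_{ab}(u)\,du^adu^b.
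\]
Thus \eqref{E:first} reads
\[
0=\int_M\sum_{i=1}^p Q_{ab}(u)\,du^a(e_i)\,du^b(e_i).
\]
The integrand is continuous and non-negative, and it is positive wherever $du\neq0$. Hence $du\equiv0$ and $f_2$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $U$ as in Theorem \ref{T:slice}. Then $f_2\equiv x$ for some $x\in U$, so $f_1:X_1\to X_1$ is an immersion. An immersion between closed connected manifolds of the same dimension is a covering map. This covering induces an injection of the finite group $\pi_1(X_1)$ into itself, which must be onto, so it has one sheet. Thus $f$ is a diffeomorphism onto $X_1\times\{x\}$.
\end{proof}

\section{Rigidity of Factors under a Slope Bound}\label{S:slope}

From now on $X_1$ and $X_2$ are symmetric spaces of compact type. Theorems 3.1, 3.3, 7.2 and 7.5 of \cite{Clarke} (numbered as in the arXiv version) conclude that a closed minimal submanifold of dimension $\dim X_1$ is a factor from two hypotheses. One is that its projection to $X_2$ has small derivative. The other is a pinching condition on its second fundamental form or its scalar curvature. We show that the first is enough.

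Let $D$ be the diameter of the universal cover of $X_1$, let $\kappa>0$ be the largest sectional curvature of $X_2$, and let $\inj(X_2)$ be its injectivity radius. Put
\[
r=\min\Big\{\inj(X_2),\frac{\pi}{2\sqrt\kappa}\Big\},\qquad \Lambda=\frac{r}{\sqrt{r^2+D^2}}.
\]
We write $\|df_2\|$ for the operator norm with respect to the metric induced by $f$.

\begin{thm}\label{T:slope}
Let $f:M\to X_1\times X_2$ be a minimal immersion with $\dim M=\dim X_1$. If $\|df_2\|<\Lambda$ everywhere, then $f$ is a Riemannian covering of a factor $X_1\times\{x\}$.
\end{thm}

Since $X_2$ is homogeneous, Theorem \ref{T:slice} already holds for all balls of some fixed radius, and this suffices for the existence of a constant $\Lambda$. The stated value comes from the following calculation, which we postpone to Section \ref{S:radius}.

\begin{prop}\label{P:radius}
For every $o\in X_2$, the neighbourhood $U$ in Theorem \ref{T:slice} can be taken to be the open geodesic ball $B_r(o)$.
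\end{prop}

\begin{proof}[Proof of Theorem \ref{T:slope}]
For a non-zero tangent vector $v$ we have $|v|^2=|df_1v|^2+|df_2v|^2$ and $|df_2v|<\Lambda|v|$. Therefore
\begin{equation}\label{E:slope}
|df_2v|<\frac{\Lambda}{\sqrt{1-\Lambda^2}}\,|df_1v|=\frac rD\,|df_1v|.
\end{equation}
In particular $f_1$ is an immersion, and so a covering of $X_1$. Then $(M,f_1^*g)$ is a Riemannian quotient of the universal cover of $X_1$, so any two of its points are joined by a curve of length at most $D$. By \eqref{E:slope}, the image of such a curve under $f_2$ has length less than $r$. Hence $f_2(M)\subseteq B_r(o)$ for any $o\in f_2(M)$, and $f_2$ is constant by Proposition \ref{P:radius}. The induced metric is then $f_1^*g$, which proves the theorem.
\end{proof}

\begin{cor}
A closed connected minimal submanifold of $X_1\times X_2$ of dimension $\dim X_1$, whose projection to $X_2$ has derivative of norm less than $\Lambda$ everywhere, is equal to $X_1\times\{x\}$ for some $x\in X_2$.
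\end{cor}

\section{Proof of Proposition \ref{P:radius}}\label{S:radius}

We use normal coordinates on $B_r(o)$. By the proof of Theorem \ref{T:slice}, it is enough to show that the matrix \eqref{E:Q} is positive definite for $|y|<r$.

Fix such a $y$ and a non-zero $w\in T_oX_2$. Let $J$ be the Jacobi field along $c(t)=\exp_o(ty)$ with $J(0)=0$ and $J'(0)=w$. In normal coordinates $J(t)$ is the vector $tw$ at the point $ty$, so
\[
|J(t)|^2=t^2h_{ab}(ty)\,w^aw^b.
\]
Because the curvature is parallel, the operator $Z\mapsto R_{Z,c'}c'$ is constant and diagonal in some parallel orthonormal frame along $c$. Its eigenvalues are $\mu_j^2$, where $0\leq\mu_j\leq\sqrt\kappa\,|y|<\pi/2$. If $w_j$ are the components of $w$ in this frame, the Jacobi equation gives
\[
|J(t)|^2=\sum_j w_j^2\,\frac{\sin^2(\mu_jt)}{\mu_j^2},\qquad\text{so}\qquad
Q_{ab}(y)\,w^aw^b=\sum_j w_j^2\,\frac{\sin 2\mu_j}{\mu_j}>0.
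\]
Here the two quotients are read as $t^2$ and $2$ when $\mu_j=0$. This proves the proposition. \qed

\medskip

The radius $r$ cannot be increased in general. For $X_2=S^n$, the ball $B_r(o)$ is an open hemisphere. If $X_1=S^p$ with $2\leq p<n$, the graph of a homothety of $S^p$ onto a great $p$-sphere in the boundary of this hemisphere is totally geodesic. It lies over the closed hemisphere and is not a factor.

\begin{thebibliography}{CCK}

\bibitem[CCK]{CCK} S.S. Chern, M. do Carmo and S. Kobayashi, {\em Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer (1970) 59--75.

\bibitem[C]{Clarke} A. Clarke, {\em Rigidity of rank-one factors of compact symmetric spaces}, Ann. Inst. Fourier {\bf 61} (2011) 491--509; arXiv:0903.0789.

\bibitem[ES]{ES} J. Eells and J.H. Sampson, {\em Harmonic mappings of Riemannian manifolds}, Amer. J. Math. {\bf 86} (1964) 109--160.

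\bibitem[G]{Gordon} W.B. Gordon, {\em Convex functions and harmonic maps}, Proc. Amer. Math. Soc. {\bf 33} (1972) 433--437.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, {\em Foundations of Differential Geometry}, volume 2, Interscience, New York, 1969.

\bibitem[L]{Lawson} H.B. Lawson Jr., {\em Rigidity theorems in rank-1 symmetric spaces}, J. Diff. Geom. {\bf 4} (1970) 349--357.

\bibitem[RS]{RS} R.M. Rubio and J.J. Salamanca, {\em Uniqueness and non-existence of minimal submanifolds}, arXiv:1606.06755.

\bibitem[Sa]{Sal} I.M.C. Salavessa, {\em On the spectrum of $\bar X$-bounded minimal submanifolds}, arXiv:0901.1246.

\bibitem[SS]{SS} A. Savas-Halilaj and K. Smoczyk, {\em The strong elliptic maximum principle for vector bundles and applications to minimal maps}, arXiv:1205.2379.

\bibitem[Si]{Simons} J. Simons, {\em Minimal varieties in Riemannian manifolds}, Ann. of Math. {\bf 88} (1968) 62--105.

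\bibitem[TW]{TW} C.-J. Tsai and M.-T. Wang, {\em A strong stability condition on minimal submanifolds and its implications}, arXiv:1710.00433.

\end{thebibliography}

\end{document}
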